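\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\SI}{\operatorname{SI}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\coker}{\operatorname{Coker}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\PP}{\mathbb P}
\newcommand{\XX}{\mathbb X}
\newcommand{\W}{\mathcal W}
\newcommand{\M}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}

\begin{document}
\title{On the semi-invariants of projective presentations over tame algebras}
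\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, over any tame algebra, the algebra of semi-invariants of every space of projective presentations is a complete intersection, and we describe it by generators and relations. This carries a theorem of Skowro\'nski and Weyman from tame quivers to all tame algebras.

We also show that this property characterizes tameness among strongly simply connected algebras.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
We work over an algebraically closed field $k$ of characteristic zero. The letter $A$ denotes a finite-dimensional $k$-algebra, and $A$-modules are finite-dimensional left modules unless stated otherwise.

By Drozd's theorem \cite{Dr1}, an algebra is either tame or wild, and one would like to see this distinction in invariant theory. The model result is due to Skowro\'nski and Weyman \cite{SW}: an acyclic quiver is tame (finite type included) if and only if all its algebras of semi-invariants are complete intersections.

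For module varieties of algebras with relations this statement breaks down. Kra\'skiewicz \cite{Kra} found counterexamples among tilted algebras of type $\mathbb A_n$, and Kra\'skiewicz and Weyman \cite{KW} found others among string algebras. Following a suggestion of Weyman, Carroll and Chindris \cite{CC} therefore turned from the algebras of semi-invariants to moduli spaces and fields of rational invariants. This line was continued in \cite{CK,CCKW}. The complete intersection property itself has been established for particular classes of algebras or of components, for instance in \cite{Bob,PPW}.

In this paper we show that the complete intersection theorem does hold for all tame algebras, provided that modules are parametrized by their presentations. For projective $A$-modules $P_1$ and $P_0$, the group $\Aut_A(P_1)\times\Aut_A(P_0)$ acts linearly on $\Hom_A(P_1,P_0)$. Let $\SI(P_1,P_0)$ be the algebra spanned by the polynomial semi-invariants of this action. These actions underlie Drozd's theorem, and their general points were studied by Derksen and Fei \cite{DF}. For path algebras, the algebras $\SI(P_1,P_0)$ were introduced by Igusa, Orr, Todorov and Weyman \cite{IOTW}, who showed that the classical algebras of quiver semi-invariants occur among them. The group is usually not reductive, and $\SI(P_1,P_0)$ need not even be finitely generated (Example \ref{ex:nagata}).

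\begin{theorem}\label{main1}
Let $A$ be a tame algebra and let $P_1,P_0$ be projective $A$-modules. Then:
\begin{enumerate}
\item $\SI(P_1,P_0)$ is finitely generated and is a complete intersection;
\item $\SI(P_1^d,P_0^d)$ is a polynomial algebra for all sufficiently large $d$.
\end{enumerate}
\end{theorem}

No assumption is made on the quiver, the global dimension or the growth of $A$. Our second result describes the relations. A general element of $\Hom_A(P_1,P_0)$ is a direct sum of rigid presentations and of members of finitely many one-parameter families. Let $m_1,\dots,m_J$ be the numbers of summands contributed by these families.

\begin{theorem}\label{main2}
In the situation of Theorem \ref{main1}, there are binary forms $F_j$ of degree $m_j$ with coefficients in $\SI(P_1,P_0)$, finite sets $B_j\subset\PP^1$ with $|B_j|>m_j$, and irreducible semi-invariants $p_1,\dots,p_s$, such that:
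\begin{enumerate}
\item $p_1,\dots,p_s$ generate $\SI(P_1,P_0)$, and each value $F_j(b)$ with $b\in B_j$ is a scalar multiple of a monomial in them;
\item the ideal of relations among $p_1,\dots,p_s$ is generated by a regular sequence of length $\sum_j(|B_j|-m_j-1)$. It consists of the linear relations that hold between the values of a binary form of degree $m_j$ on $B_j$, applied to these monomials.
\end{enumerate}
\end{theorem}

The form $F_j$ is the Schofield determinant of the $j$-th family, with the common factor of its coefficients removed.

There can be no converse for arbitrary algebras, because of wild local algebras (Example \ref{ex:local}). We do obtain one for strongly simply connected algebras.

\begin{theorem}\label{main3}
For a strongly simply connected algebra $A$, the following are equivalent:
\begin{enumerate}
\item $A$ is tame;
\item every algebra $\SI(P_1,P_0)$ is a finitely generated complete intersection;
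\item for all $P_1,P_0$, the algebra $\SI(P_1^d,P_0^d)$ is a polynomial algebra for large $d$.
\end{enumerate}
\end{theorem}

The proof uses no classification of tame algebras or of their modules. We recover the algebra of semi-invariants from the rational quotient, which is a product of projective spaces, and from the valuations that the invariant divisors induce on it. This method is borrowed from the theory of Cox rings \cite{HS}. The difficulty is that an invariant divisor may be contracted in the quotient. We show that tameness allows only one kind of contraction, the blow-up of an intersection of two hyperplanes, and that each factor of the quotient carries at most two such hyperplanes. The first fact rests on Drozd's theorem on nodal orders \cite{Dr2}. The second uses three flags, in the manner of Drozd and Greuel's work on vector bundles over curves \cite{DG}.

Section \ref{sec:background} collects what we need about presentations. In Section \ref{sec:rational} we construct the rational quotient. Section \ref{sec:divisors} classifies the invariant divisors, and Section \ref{sec:nodes} bounds the number of blow-ups. The three theorems are proved in Section \ref{sec:proofs}. Section \ref{sec:remarks} discusses their limits.

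\section{Background}\label{sec:background}

\subsection{Presentation spaces}
A \emph{presentation} is a homomorphism $f:P_1\to P_0$ between projective modules. Put $H=\Hom_A(P_1,P_0)$ and $G=\Aut_A(P_1)\times\Aut_A(P_0)$. The $G$-orbits in $H$ are the isomorphism classes. Every presentation is uniquely a direct sum of indecomposable ones. These are the minimal presentations of indecomposable modules, and the maps $P\to0$ and $\mathrm{id}_P$ with $P$ indecomposable.

For a module $M$, consider the linear map
$$\Hom(f,M):\Hom_A(P_0,M)\longrightarrow\Hom_A(P_1,M).$$
Its kernel is $\Hom_A(\coker f,M)$. Its cokernel is denoted by $\E(f,M)$, and we set $\E(f,f')=\E(f,\coker f')$. We write $f\perp M$ if $\Hom(f,M)$ is bijective. The \emph{weight} of $f$, or of $H$, is the function $\theta(M)=\dim\Hom_A(P_0,M)-\dim\Hom_A(P_1,M)$. We use the following standard facts; see \cite{DF,ASS,Sch1}.
\begin{enumerate}
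\item[(F1)] The normal space at $f$ to the orbit of $f$ is $\E(f,f)$.
\item[(F2)] Let $H',H''$ be presentation spaces whose projective modules add up to those of $H$. The map $G\times H'\times H''\to H$, $(g,f',f'')\mapsto g(f'\oplus f'')$, is smooth at $(1,f',f'')$ if $\E(f',f'')=\E(f'',f')=0$.
\item[(F3)] If $f$ is a minimal presentation of $C$, then $\E(f,M)\cong\Hom_A(M,\tau C)^*$. Hence $\theta(M)=\dim\Hom_A(C,M)-\dim\Hom_A(M,\tau C)$.
\item[(F4)] The modules $M$ with $f\perp M$ form an exact abelian subcategory closed under extensions. It is the category of finite-dimensional modules over the universal localization $A_f$. The algebra $A_f$ is finitely generated, and $A\to A_f$ is a ring epimorphism.
\end{enumerate}

For an irreducible closed $G$-stable set $Z\subseteq H$, let $c(Z)$ be the codimension in $Z$ of a general orbit. By (F1),
\begin{equation}\label{eq:count}
\dim\E(f,f)=c(Z)+\operatorname{codim}_HZ\qquad\text{for general }f\in Z.
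\end{equation}

The algebra $R=\SI(P_1,P_0)$ is graded by the characters of $G$. Since $G$ is connected, the irreducible factors of a semi-invariant are semi-invariants. We call the irreducible semi-invariants \emph{primes}. Up to scalars, they correspond to the $G$-stable prime divisors of $H$. We write $v_p$ for the valuation of $k(H)$ defined by a prime $p$.

\subsection{Decompositions over tame algebras}
From now until the proof of Theorem \ref{main3}, $A$ is tame. The indecomposable modules of each dimension then lie in finitely many families with at most one parameter. By \cite[Theorem D]{CB}, all but finitely many of them satisfy $\tau C\cong C$. This has two consequences.
\begin{enumerate}
\item[(T1)] If the general member of $Z$ is indecomposable, then $c(Z)\le1$. If $c(Z)=1$, the general member is a minimal presentation of a module $C$ with $\tau C\cong C$.
\item[(T2)] In an algebraic family of $n$-dimensional modules over an irreducible base, some isomorphism class has codimension at most $n$.
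\end{enumerate}

Given irreducible closed invariant sets $Z_a$ in presentation spaces $H_a$, let $Z_1\oplus\dots\oplus Z_t$ be the closure of the set of presentations isomorphic to some $f_1\oplus\dots\oplus f_t$ with $f_a\in Z_a$. If the general member of each $Z_a$ is indecomposable, the Krull--Schmidt theorem gives $c(Z_1\oplus\dots\oplus Z_t)=\sum c(Z_a)$.

\begin{lemma}\label{lem:KS}
Let $Z\subseteq H$ be irreducible, closed and $G$-stable. There are sets $Z_1,\dots,Z_t$ as above, with indecomposable general members, such that a general $f\in Z$ is isomorphic to $f_1\oplus\dots\oplus f_t$ with each $f_a$ general in $Z_a$. In particular $Z\subseteq Z_1\oplus\dots\oplus Z_t$.
\end{lemma}
\begin{proof}
The space $H$ is covered by the images of finitely many maps $G\times\prod_aH_a^{\rm ind}\to H$, where $H_a^{\rm ind}$ is the constructible set of indecomposables in $H_a$. Choose an irreducible component of the preimage of $Z$ that dominates $Z$. Let $Z_a$ be the closure of its projection to $H_a$.
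\end{proof}

The lemma does not assert that the $f_a$ vary independently.

\section{Rational invariants}\label{sec:rational}
Fix $H$, and let $\theta$ be its weight. Apply Lemma \ref{lem:KS} to $Z=H$. For general $f=\bigoplus f_a$, equation \eqref{eq:count} gives
$$\dim\E(f,f)=\sum_a c(Z_a)\le\sum_a\dim\E(f_a,f_a).$$
Hence
\begin{equation}\label{eq:generic}
Z_a=H_a\ \text{ for all }a,\qquad \E(f_a,f_{a'})=0\ \text{ for }a\ne a'.
\end{equation}
This is the canonical decomposition of \cite{DF}; for its form over tame algebras see \cite{GLS,PY}. Let $f_{\rm rig}$ be the sum of the $f_a$ with $c(H_a)=0$. Let $H_1,\dots,H_J$ be the distinct spaces with $c(H_j)=1$ that occur, and let $m_j$ be the multiplicity of $H_j$.

By L\"uroth's theorem, the rational quotient of $H_j$ is a projective line $\XX_j$. The quotient map has a rational section, because a homogeneous space of a connected linear group over $k(t)$ has a rational point \cite[III.2.4]{Se}. Put $\XX=\bigsqcup_j\XX_j$. Over a dense affine open set $U\subset\XX$ we obtain a family of pairwise non-isomorphic minimal presentations $f_\lambda$, whose cokernels $M_\lambda$ form a vector bundle.

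Let $\W$ be the category of modules $M$ such that $f\perp M$ for general $f\in H$. By (F4), it is an exact abelian subcategory closed under extensions. We call its simple objects \emph{stable}. Composition factors, tops and socles of objects of $\W$ are always taken in $\W$.

\begin{lemma}\label{lem:stable}
The category $\W$ consists of the $\theta$-semi-stable modules in the sense of \cite{K}. After shrinking $U$, the following hold.
\begin{enumerate}
\item The modules $M_\lambda$, $\lambda\in U$, are stable and pairwise non-isomorphic, and $\tau M_\lambda\cong M_\lambda$. For every other stable module $N$, the spaces $\Hom$ and $\Ext^1$ between $N$ and $M_\lambda$ vanish in both directions.
\item On $U\times U$, the determinant of $\Hom(f_\mu,M_\lambda)$ vanishes exactly on the diagonal, and to first order.
\item The $M_\lambda$ are the fibres over $U$ of a vector bundle $\M$ on $\XX$ with an action of $A$, all of whose fibres lie in $\W$. No $M_\lambda$ with $\lambda\in U$ is a composition factor of a fibre over $\XX\setminus U$.
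\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda\in\XX_j$ be general, and let $\theta_j$ be the weight of $H_j$. By (T1) we have $\tau M_\lambda\cong M_\lambda$. By (F3), $\End_A(M_\lambda)$ is then dual to the one-dimensional space $\E(f_\lambda,f_\lambda)$. For a submodule $0\ne V\subsetneq M_\lambda$ we get
$$\theta_j(V)=\dim\Hom_A(M_\lambda,V)-\dim\Hom_A(V,M_\lambda)<0.$$
So $M_\lambda$ is $\theta_j$-stable, and there are no nonzero maps between distinct members of the family. Together with (F3) and \eqref{eq:generic}, this gives $\E(f,f')=0$ for a general pair $f,f'\in H$. For a weight with this property, Asai and Iyama \cite{AI} prove that a module is $\theta$-semi-stable if and only if it is perpendicular to some presentation of weight $\theta$ whose two terms have no common summand. Adding identity summands gives a point of $H$, and the first assertion follows.

(1) Let $g$ be a summand of a general element of $H$. For general $\lambda$ we have $\E(g,M_\lambda)=0$ and $\Hom_A(\coker g,M_\lambda)\cong\E(f_\lambda,g)^*=0$. Thus $M_\lambda\in\W$. Since $\theta_j$ vanishes on $\W$, the module $M_\lambda$ is simple in $\W$. The vanishing of $\Ext^1$ follows from the Auslander--Reiten formulas.

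(2) The determinant is nonzero off the diagonal by (1) and (F3). On the diagonal the map has corank one. The derivative of the determinant with respect to $\mu$ is given by the class of $\partial f_\mu/\partial\mu$ in $\E(f_\mu,f_\mu)$. This class is nonzero, since $\mu\mapsto f_\mu$ is a section of the quotient map.

(3) Let $t$ be a local parameter at a point of $\XX\setminus U$, and let $M(t)$ be the generic fibre of the family, extended to $k((t))$. King's moduli spaces are projective \cite{K}. So after a finite extension of $k((t))$, the module $M(t)$ has a lattice with semi-stable special fibre. This fibre is perpendicular to some $g\in H$, and hence $A_g$ acts on the lattice. Therefore $A_g$ acts on $M(t)$ through a bounded set of matrices, and it preserves some $k[[t]]$-lattice in $M(t)$. The special fibre of that lattice lies in $\W$. These lattices define $\M$. For the last assertion, remove finitely many points from $U$.
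\end{proof}

We say that a stable module \emph{occurs} at $b\in\XX$ if it is a composition factor of the fibre $\M(b)$.

For $f\in H$, the determinant
$$\Delta(f)=\det\Hom(f,\M)$$
is a section of a fixed line bundle on $\XX$. By Lemma \ref{lem:stable}, $\Delta(f_{\rm rig})$ has no zeros, and $\Delta(f_\lambda)$ has divisor $\lambda$. So the restriction of $\Delta$ to $\XX_j$ is a binary form of degree $m_j$. Its coefficients are semi-invariants with a common character. Let $F_j$ be this form divided by the greatest common divisor of its coefficients. Taking divisors of zeros gives an invariant rational map
$$\pi:H\dashrightarrow Y=\prod_jS^{m_j}\XX_j\cong\prod_j\PP^{m_j}.$$
For $b\in\XX_j$, let $Y_b\subset Y$ be the hyperplane of divisors containing $b$. Let $\ell_b=F_j(b)\in R$, which is defined up to a scalar.

Let $Y^\circ\subset Y$ be the set of divisors supported in $U$. For an effective divisor $E$ on $U$, tensoring the families $f_\lambda$ and $M_\lambda$ with $\cO_E$ gives a presentation $f_E$ with cokernel $M_E$. Let $H^\circ$ be the set of presentations isomorphic to $f_{\rm rig}\oplus f_E$ for some $E\in Y^\circ$.

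\begin{prop}\label{prop:open}
The set $H^\circ$ is open, and $\pi:H^\circ\to Y^\circ$ is smooth and surjective with orbits as fibres. In particular $k(H)^G=k(Y)$. The $G$-stable prime divisors that meet $H^\circ$ correspond bijectively, with multiplicity one, to the prime divisors of $Y^\circ$.
\end{prop}
\begin{proof}
Put $f=f_{\rm rig}\oplus f_E$. The divisor of $\Delta(f)$ is $E$, so $E\mapsto f$ is a section of $\pi$ over $Y^\circ$. Hence $T_EY$ injects into $\E(f,f)$.

By Lemma \ref{lem:stable}(2), the cokernel of $\Hom(f_\mu,M_\lambda)$ is a line bundle on the diagonal of $U\times U$. Restricting to $E\times E$ gives $\dim\E(f_E,f_E)=\deg E$. The terms of $\E(f,f)$ that involve $f_{\rm rig}$ vanish, by (F3) and because $M_E\in\W$. Thus $T_EY\to\E(f,f)$ is bijective, and $G\times Y^\circ\to H$ is smooth. All the assertions follow.
\end{proof}

\section{Invariant divisors}\label{sec:divisors}
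Only finitely many $G$-stable prime divisors miss $H^\circ$. We now determine their valuations on $k(Y)$.

\begin{prop}\label{prop:divisors}
Let $D$ be a $G$-stable prime divisor disjoint from $H^\circ$, and let $v$ be the restriction of its valuation to $k(Y)$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $v$ is trivial.
\item[(b)] $v$ is a positive multiple of the order of vanishing along $Y_b$, for some $b\in\XX_j$. If $m_j\ge2$, then $b\notin U$.
\item[(c)] $v$ is the order of vanishing along $Y_b\cap Y_{b'}$, for distinct points $b,b'\in\XX\setminus U$ at which a common stable module occurs.
\end{enumerate}
\end{prop}

The points $b,b'$ that arise in (c) will be called \emph{nodes}. The proof takes up the rest of this section.

\subsection{Reduction to an indecomposable summand}
Apply Lemma \ref{lem:KS} to $D$, and let $f=\bigoplus f_a$ be general in $D$. The irreducible set $Z_1\oplus\dots\oplus Z_t$ is either $H$ or $D$.

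Suppose it is $H$. Then $f$ is the sum of $f_{\rm rig}$ and of $m=\sum m_j$ presentations $f_\lambda$ with $\lambda\in U$. Since $f\notin H^\circ$, two of the parameters coincide. Then $\dim\E(f,f)\ge m+2$ and $c(D)\le m-1$, contrary to \eqref{eq:count}.

So $D=Z_1\oplus\dots\oplus Z_t$, and \eqref{eq:count} reads
$$\sum_{a,a'}\dim\E(f_a,f_{a'})=1+\sum_ac(Z_a).$$
As $\dim\E(f_a,f_a)\ge c(Z_a)$, exactly one term on the left exceeds its minimal value, and it does so by one.

Suppose this term is $\E(f_a,f_{a'})$ with $a\ne a'$. It is then the normal line to $D$ at $f$. The one-parameter subgroup that rescales $f_a$ fixes $f$ and acts nontrivially on this line. An invariant rational function of order $n$ along $D$ has a leading coefficient at $f$, which is a nonzero invariant element of the $(-n)$-th tensor power of the line. Hence $n=0$, and (a) holds.

In the remaining case $f=f'\oplus f''$, where:
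\begin{itemize}
\item $f'$ is indecomposable and general in a prime divisor $D'$ of a presentation space $H'$;
\item $f''$ is general in a presentation space $H''$, independently of $f'$;
\item $\E(f',f'')=\E(f'',f')=0$.
\end{itemize}
By (F2), a general element of $H$ is a sum of general elements of $H'$ and $H''$. So the summands found in Section \ref{sec:rational} are distributed between $H'$ and $H''$. Let $Y'$ and $Y''$ be the corresponding rational quotients. Again by (F2), $v$ is obtained by pulling functions back along
$$H'\times H''\dashrightarrow Y'\times Y''\longrightarrow Y$$
and taking the order along $D'\times H''$. The second map is addition of divisors, which is finite. By (T1),
$$\dim Y'\le\dim\E(f',f')=c(D')+1\le2.$$
If the valuation of $D'$ is trivial on $k(Y')$, then (a) holds. We assume from now on that it is nontrivial, and we put $C=\coker f'$.

\subsection{One parameter}
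Suppose that $Y'=\XX_j$. The valuation of $D'$ is centred at a point $b$. Hence the centre of $v$ is $Y_b$, which gives the first part of (b).

Assume that $m_j\ge2$ and $b\in U$. Then $f''$ has a general summand $f_\mu$ from the $j$-th family, so $f'\perp M_\mu$ by (F3). Therefore $\Delta(f')$ is a nonzero linear form on $\XX_j$, with a simple zero at $b$. This means that some map $C\to M_b$ does not lift to $M_{2b}$.

By Lemma \ref{lem:stable}(2), the sequence $0\to M_b\to M_{2b}\to M_b\to0$ does not split. It is almost split, because $\tau M_b\cong M_b$ and $\End_A(M_b)=k$. So $C\to M_b$ is a split epimorphism, and $f'\cong f_b$. Then $f\in H^\circ$, a contradiction. This proves (b).

\subsection{Two parameters}
Suppose that $\dim Y'=2$. Then $c(D')=1$. By (T1) and (F3), $f'$ is a minimal presentation of $C$, we have $\tau C\cong C$, and $\End_A(C)$ is a local algebra of dimension two. Let $\theta'$ be the weight of $H'$.

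\begin{lemma}\label{lem:top}
The module $C$ lies in $\W$ and has a simple top $N$. The divisor of $\Delta(f')$ is a divisor $b+b'$ on $\XX\setminus U$ that does not depend on the general point $f'\in D'$. Its support is the set of points at which $N$ occurs.
\end{lemma}
\begin{proof}
For a submodule $0\ne V\subsetneq C$, the space $\Hom_A(C,V)$ embeds in $\rad\End_A(C)$. Thus
$$\theta'(V)=\dim\Hom_A(C,V)-\dim\Hom_A(V,C)\le1-1=0.$$
Also $\theta'(C)=0$, and $f''\perp C$ by (F3). So $C$ is $\theta$-semi-stable, that is, $C\in\W$.

The weight $\theta'$ vanishes on $\W$. By (F3), the top and the socle of $C$ are therefore isomorphic, say to $N$. The module $C$ is not semisimple in $\W$, so composing $C\twoheadrightarrow N\hookrightarrow C$ embeds $\End_A(N)$ in $\rad\End_A(C)$. Hence $N$ is stable.

For $M\in\W$, the determinant of $\Hom(f',M)$ is the product of the determinants for the composition factors of $M$. It therefore vanishes exactly when $N$ is one of them.

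Suppose that $N\cong M_\lambda$ with $\lambda\in U$. By Lemma \ref{lem:stable}(1), all composition factors of $C$ are $M_\lambda$. Since $\Ext^1_A(M_\lambda,M_\lambda)=k$, we get $C\cong M_{n\lambda}$ for some $n$, and $n=\dim\End_A(C)=2$. The presentation $f_{2\lambda}$ is minimal: it has no identity summand, and the kernel of its Nakayama transform has dimension at most $2\dim M_\lambda=\dim\tau C$. So $f'\cong f_{2\lambda}$ and $f\in H^\circ$, a contradiction.

Thus $N$ occurs only at points of the finite set $\XX\setminus U$. The divisor of $\Delta(f')$ has degree $\dim Y'=2$ and is supported in this set. It is therefore constant for general $f'$.
\end{proof}

We now look at $H'$ near a fixed general point $f'$ of $D'$. Let $t,t'$ be local parameters at $b,b'$.

\begin{lemma}\label{lem:nodal}
We have $b\ne b'$. There are functions $\varepsilon,\alpha,\beta$, regular near $f'$, with the following properties. The function $\varepsilon$ is a local equation of $D'$. The functions $\alpha,\beta$ are nonzero at $f'$, and $\alpha/\beta$ is not constant on $D'$. Up to units, the expansions of $\Delta$ at $b$ and $b'$ are
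$$\varepsilon+\alpha t+O(t^2)\qquad\text{and}\qquad\varepsilon+\beta t'+O(t'^2).$$
\end{lemma}

We use Drozd's theorem \cite{Dr2} in the form recalled in \cite[Section 3]{BD}. Let $\Lambda$ be an order over a reduced complete local $k$-algebra of dimension one with residue field $k$. If the category of $\Lambda$-modules of finite length is not wild, then $\Lambda$ is \emph{nodal}. This means that there is a hereditary overorder $\widetilde\Lambda$ with the same radical, such that $\widetilde\Lambda\otimes_\Lambda S$ has length at most two for every simple $\Lambda$-module $S$.

\begin{proof}
\emph{The order.} Choose a general $g\in H$, perpendicular to $C$, $\M(b)$ and $\M(b')$. Let $\Lambda_0$ be the image of $A_g$ in the product of the endomorphism algebras of the generic fibres of $\M$ on the lines through $b$ and $b'$.

Almost all $M_\lambda$ are simple $A_g$-modules. So $\Lambda_0$ is a finitely generated semiprime algebra of Gelfand--Kirillov dimension one. By \cite{SSW}, it is a finite module over its noetherian centre. The $M_\lambda$ are pairwise non-isomorphic, so the centre separates general points of these lines. Its total ring of fractions is therefore the product of their function fields.

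The algebra $A_g$ acts on the completed stalks $\widehat\M_b$ and $\widehat\M_{b'}$. Let $\Lambda$ be the closure of its image in the product of their endomorphism rings, with only one factor if $b=b'$. Both points lie over the maximal ideal of the centre that annihilates $N$. Hence $\Lambda$ is an order in the corresponding product of full matrix algebras over $k((t))$ and $k((t'))$.

The $\Lambda$-modules of finite length form a full exact subcategory of $\W$. Since $A$ is tame, $\Lambda$ is nodal.

Let $e\in\Lambda$ be a primitive idempotent with $eN\ne0$, and put $\Gamma=e\Lambda e$. Then $\Gamma=k+\rad(e\widetilde\Lambda e)$. The order $e\widetilde\Lambda e$ is hereditary, and its semisimple quotient has dimension at most two. Moreover, $e$ is nonzero on each of the completed stalks, because $N$ occurs there. The structure of hereditary orders leaves three possibilities:
\begin{enumerate}
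\item[(i)] $b=b'$ and $\Gamma=k[[t]]$;
\item[(ii)] $b=b'$ and $\Gamma=k+\begin{pmatrix}t\cO&\cO\\ t\cO&t\cO\end{pmatrix}$, where $\cO=k[[t]]$;
\item[(iii)] $b\ne b'$ and $\Gamma=\{(x,x')\in k[[t]]\times k[[t']]:x(0)=x'(0)\}$.
\end{enumerate}

\emph{The local model.} The weight $\theta'$ vanishes on the simple $\Lambda$-modules. So the source and target of $\Lambda\otimes_Af'$ are isomorphic. Its cokernel $\overline C=\Lambda\otimes_AC$ is a quotient of the $A_g$-module $C$, and it has top $N$. Therefore $\Lambda\otimes_Af'$ is the direct sum of an isomorphism and an endomorphism of $\Lambda e$, given by some $u_0\in\rad\Gamma$.

For $h\in H'$ near $f'$, the first diagonal block of $\Lambda\otimes_Ah$ remains invertible. Let $u(h)\in\Gamma$ be its Schur complement. Modulo each power of the radical, $u(h)$ is a regular function of $h$. Up to a unit, the expansion of $\Delta(h)$ at $b$ is the determinant of $u(h)$ on $e\widehat\M_b$, and likewise at $b'$.

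The differential of $u$ at $f'$ induces the natural map
$$H'\longrightarrow\E(f',\overline C)=\Gamma/(u_0\Gamma+\Gamma u_0).$$
This map is surjective, because $C\to\overline C$ is. In particular,
\begin{equation}\label{eq:submersion}
du:H'\longrightarrow\Gamma/(ku_0+\rad^2\Gamma)\quad\text{is surjective.}
\end{equation}
Let $\varepsilon(h)$ be the residue of $u(h)$ modulo $\rad\Gamma$. It vanishes on $D'$ near $f'$, and by \eqref{eq:submersion} it is a local equation of $D'$.

\emph{The three cases.} In case (i), write $u\equiv\varepsilon+\alpha t$ modulo $t^2$. On $D'$ the divisor of $\Delta$ is $2b$, so $\varepsilon$ and $\alpha$ both vanish there. By \eqref{eq:submersion}, their differentials at $f'$ are independent. This is impossible, because $D'$ has codimension one.

In case (ii), write $u\equiv\varepsilon+\alpha E_{12}+\beta tE_{21}$ modulo $\rad^2\Gamma$, where the $E_{ij}$ are matrix units. On $D'$ we have $\det u=-\alpha\beta t+O(t^2)$. So one of $\alpha,\beta$ vanishes on $D'$. By \eqref{eq:submersion}, its differential is independent of $d\varepsilon$, and we get the same contradiction.

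Hence we are in case (iii). Write $u\equiv(\varepsilon+\alpha t,\ \varepsilon+\beta t')$ modulo $\rad^2\Gamma$. The zeros of $\Delta(f')$ are simple, so $\alpha$ and $\beta$ are nonzero at $f'$. By \eqref{eq:submersion}, the differentials of $\varepsilon$ and $\alpha/\beta$ are independent.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{prop:divisors}]
By Lemmas \ref{lem:top} and \ref{lem:nodal}, the centre of $v$ is $Y_b\cap Y_{b'}$. Let $y\in k(Y)$ be the ratio of the constant to the linear Taylor coefficient of $\Delta$ at $b$. Define $y'$ in the same way at $b'$. These two functions generate the maximal ideal at the generic point of the centre.

Since $\Delta(f'')$ is nonzero at $b$ and $b'$, on $H'\times H''$ we have
$$y=\varepsilon/\alpha+O(\varepsilon^2),\qquad y'=\varepsilon/\beta+O(\varepsilon^2).$$
So $v(y)=v(y')=1$, and $y/y'$ has residue $\beta/\alpha$. This residue is transcendental over $k(H'')$, which contains the function field of the centre. Therefore $v$ is the order of vanishing along $Y_b\cap Y_{b'}$.
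\end{proof}

\section{Nodes}\label{sec:nodes}

\begin{prop}\label{prop:two}
Each line $\XX_j$ contains at most two nodes.
\end{prop}

\begin{proof}
Suppose that $b_1,b_2,b_3$ are distinct nodes on one line. For each $i$ there is a stable module $N_i$ that occurs at $b_i$ and at some point $b_i'\ne b_i$. We allow any other coincidences among these points and modules. We shall construct families of modules that violate (T2).

\emph{Step 1: three gluings.} Let $V\subseteq\M(b)$ be a submodule in $\W$. The preimage of $V$ in $\M$ is again a vector bundle with fibres in $\W$, and its fibre at $b$ surjects onto $V$. By such modifications we obtain:
\begin{itemize}
\item a bundle $\cL_0$ on the line through the $b_i$, with surjections $\pi_i:\cL_0(b_i)\to N_i$;
\item for $i=1,2,3$, a bundle $\cL_i$ on the line through $b_i'$, with a surjection $\pi_i':\cL_i(b_i')\to N_i$.
\end{itemize}
The sheaf of $A$-linear maps between two of these bundles is zero or invertible.

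Choose thirteen distinct integers $n_0$ and $n_{i,a}$, where $1\le i\le3$ and $1\le a\le4$. We require that $n_0$ be the largest and that $n_{i,1}>\dots>n_{i,4}$. We take all of them, and all gaps between them, to be large. There are then no nonzero $A$-linear maps from one of the twisted bundles below to one with a smaller twist.

Let $V_1,\dots,V_4$ be vector spaces of dimension $\rho$, and put $V=V_1\oplus\dots\oplus V_4$. On $\XX$ consider
$$\cE=\cE_0\oplus\bigoplus_{i,a}\cL_i(n_{i,a})\otimes V_a,\qquad \cE_0=\cL_0(n_0)\otimes V.$$
Put $Z_i=N_i\otimes V$ and $Z=Z_1\oplus Z_2\oplus Z_3$. For $g=(g_1,g_2,g_3)\in\GL(V)^3$, define $\Phi_g:H^0(\cE)\to Z$ by taking as its $i$-th component
$$(\pi_i\otimes1)\bigl(s_0(b_i)\bigr)-(\pi_i'\otimes g_i)\bigl(s_i(b_i')\bigr).$$
Here $s_0$ is the component of a section in $\cE_0$, and $s_i$ is its component in $\bigoplus_a\cL_i(n_{i,a})\otimes V_a$. We have fixed trivializations of $\cO(1)$ at the points involved.

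Because the twists are large, the values of a section at finitely many given points can be prescribed independently. So $\Phi_g$ is surjective. The modules $K_g=\ker\Phi_g$ form an algebraic family, and their dimension is linear in $\rho$.

The space $K_g$ generates the sheaf $\cE$. Indeed, given a value at a point $b$, one of $b_i,b_i'$ differs from $b$, and the value there can be used to cancel the $i$-th component of $\Phi_g$.

\emph{Step 2: $K_g$ determines $\cE$.} Let $\cL(n)$ be one of the twisted bundles, and let $\lambda\in U$ be general. The map of bundles $\Hom(f_\lambda,\cL(n))$ is injective. By Lemma \ref{lem:stable}, its cokernel has length one if $\lambda$ lies on the line that carries $\cL$, and is zero otherwise. Take global sections and apply (F3). We find that $\Hom_A(H^0(\cL(n)),M_\lambda)$ is spanned by evaluation at $\lambda$.

Also $\Hom_A(Z,M_\lambda)=\Ext_A^1(Z,M_\lambda)=0$, so every map $K_g\to M_\lambda$ extends to $H^0(\cE)$. Thus the kernel of the evaluation $K_g\to\cE(\lambda)$ is the intersection of the kernels of all maps $K_g\to M_\lambda$.

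An isomorphism $K_g\to K_{g'}$ therefore identifies the kernels of the surjections $K_g\otimes\cO\to\cE$ and $K_{g'}\otimes\cO\to\cE$. It does so at general points, and hence everywhere. So it is induced by an $A$-linear automorphism $\gamma$ of $\cE$. There is then an automorphism $\gamma_Z$ of $Z$ with $\Phi_{g'}\gamma=\gamma_Z\Phi_g$.

Write $\Phi_g$ as a sum over the points $b$ of maps $\Phi_{g,b}:\cE(b)\to Z$. Since values at distinct points are independent,
\begin{equation}\label{eq:pointwise}
\Phi_{g',b}\,\gamma(b)=\gamma_Z\,\Phi_{g,b}\qquad\text{for every }b.
\end{equation}

\emph{Step 3: $K_g$ determines three flags.} The automorphism $\gamma$ preserves the sum $\cE_{\ge n}$ of the summands with twist at least $n$. In particular, it acts on $\cE_0$ through some $\gamma_0\in\GL(V)$. Restrict \eqref{eq:pointwise} to $\cE_0(b_i)$. We see that $\gamma_Z$ preserves $Z_i$ and acts on it as $1\otimes\gamma_0$.

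Now take $b=b_i'$. Each summand of $\cE$ is sent by $\Phi_{g,b}$ into a single $Z_{i'}$. Since $b_i'\neq b_i$, the summand $\cE_0$ contributes nothing to $Z_i$. Therefore
$$Z_i\cap\Phi_{g,b}\bigl(\cE_{\ge n_{i,a}}(b)\bigr)=N_i\otimes g_i(V_1\oplus\dots\oplus V_a).$$
By \eqref{eq:pointwise}, $\gamma_0$ carries the flag $g_i(V_1\oplus\dots\oplus V_a)$, $1\le a\le4$, to the corresponding flag for $g_i'$. This holds for $i=1,2,3$.

Each of the three flag varieties has dimension $6\rho^2$, and $\dim\GL(V)=16\rho^2$. So every isomorphism class in the family $K_g$ has codimension at least $2\rho^2$. For large $\rho$ this contradicts (T2).
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{main2} and Theorem \ref{main1}(1)]
Choose a finite set $B\subset\XX$ that contains $\XX\setminus U$ and all points $b$ arising in Proposition \ref{prop:divisors}(b). Enlarge it so that $B_j=B\cap\XX_j$ has more than $m_j$ elements.

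By Proposition \ref{prop:two}, and since $m_j+1\ge2$, there is a subset $B'\subseteq B$ that contains all nodes and has exactly $m_j+1$ points on each $\XX_j$. The $\ell_b$ with $b\in B'$ are multihomogeneous coordinates on $Y$.

By Propositions \ref{prop:open} and \ref{prop:divisors}, the primes of $R$ are of three kinds, according to their valuations on $k(Y)$.
\begin{enumerate}
\item[(I)] The valuation is trivial, or is a multiple of the order along $Y_b$ with $b\in B'$, or is the order along $Y_b\cap Y_{b'}$ for two nodes.
\item[(II)] The valuation is a positive multiple of the order along $Y_b$, with $b\in B\setminus B'$.
\item[(III)] The valuation is the order along a prime divisor $\Sigma$ different from all $Y_b$ with $b\in B$. Each such $\Sigma$ belongs to exactly one prime $p_\Sigma$.
\end{enumerate}
There are finitely many primes of the first two kinds. Call them $p_1,\dots,p_s$.

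Let $p$ be of kind (I). Its valuation is monomial in the chosen coordinates, and $p$ does not divide all coefficients of any $F_j$. Hence, for a multihomogeneous polynomial $\delta$ in the coordinates,
\begin{equation}\label{eq:monomial}
v_p(\delta)=\min\{v_p(w):w\text{ is a monomial occurring in }\delta\}.
\end{equation}
This is the point at which we need every node to belong to $B'$.

For $b\in B'$, the element $\ell_b$ is a product of primes of kind (I). For $b\in B_j\setminus B'$, there is a linear relation
$$\ell_b=\sum_{b'\in B_j\cap B'}a_{b,b'}\,\ell_{b'}$$
in which all coefficients are nonzero. By \eqref{eq:monomial}, no prime of kind (I) divides this $\ell_b$. After rescaling, $\ell_b$ is a nontrivial monomial $z_b$ in the primes of kind (II) that lie over $Y_b$. The monomials $z_b$ involve disjoint sets of primes.

\emph{Generators.} Let $\delta$ be the equation of a divisor $\Sigma$ as in (III). Up to a scalar,
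$$p_\Sigma=\delta\Big/\prod_{p\text{ of kind (I)}}p^{\,v_p(\delta)}.$$
By \eqref{eq:monomial}, the denominator divides each monomial of $\delta$. So $p_\Sigma$ is a polynomial in the primes of kind (I). Since $R$ is spanned by products of primes, it is generated by $p_1,\dots,p_s$.

\emph{Relations.} Treat $p_1,\dots,p_s$ as variables, and let $S$ be the quotient of the polynomial algebra by the elements
$$z_b-\sum_{b'}a_{b,b'}\,\ell_{b'},\qquad b\in B\setminus B',$$
with each $\ell_{b'}$ written as a monomial in the variables of kind (I). For a lexicographic order in which the variables of kind (II) come first, the leading terms are the pairwise coprime monomials $z_b$. So these elements form a regular sequence. Moreover, $S$ is spanned by the monomials that are divisible by no $z_b$. We call such monomials \emph{reduced}.

It remains to show that reduced monomials with the same character are linearly independent in $R$. Let $w,w'$ be two of them. Then $w/w'\in k(Y)$, and this function has order zero along every $\Sigma$ as in (III).

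Let $n$ be its order along $Y_b$, where $b\in B\setminus B'$. In the primes over $Y_b$, the exponents of $w/w'$ are those of $z_b^n$. As both monomials are reduced, $n=0$. So $w/w'$ has zeros and poles only along coordinate hyperplanes. It is therefore a scalar multiple of a Laurent monomial in the coordinates.

Fix $w'$. By unique factorization in $k[H]$, different $w$ give different Laurent monomials, and these are linearly independent in $k(Y)$. Hence $S\cong R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}(2)]
We saw in Lemma \ref{lem:stable} that $\E(f,f')=0$ for general $f,f'\in H$. By (F2), a general element of $\Hom_A(P_1^d,P_0^d)$ is therefore a sum of $d$ general elements of $H$. So passing to this space leaves $\W$, $\XX$, $U$ and $\M$ unchanged, and it replaces $m_j$ by $dm_j$.

For $d\ge2$, Proposition \ref{prop:divisors}(b) allows us to take for $B$ any sufficiently large finite set containing $\XX\setminus U$. Once $dm_j+1\ge|\XX_j\setminus U|$ for all $j$, we can arrange that $|B_j|=dm_j+1$. There are then no relations.
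\end{proof}

For the converse we drop the assumption that $A$ is tame.

\begin{prop}\label{prop:converse}
Let $e\in A$ be an idempotent. Suppose that $eAe$ has a module $X$ of projective dimension at most one, which is stable for some weight and satisfies $r=\dim\Ext^1_{eAe}(X,X)\ge2$. Then there are projective $A$-modules $P_1,P_0$ such that $\SI(P_1^d,P_0^d)$ is not a finitely generated complete intersection for any $d\ge4$.
\end{prop}

\begin{proof}
Presentation spaces over $eAe$ are also presentation spaces over $A$, so we may assume that $e=1$. Let $f:P_1\to P_0$ be a minimal presentation of $X$. Suppose that $R=\SI(P_1^d,P_0^d)$ is a finitely generated complete intersection.

Choose $\xi_1,\dots,\xi_r\in\Hom_A(P_1,P_0)$ that lift a basis of $\E(f,f)=\Ext_A^1(X,X)$. Define
$$\iota(x_1,\dots,x_r)=f\otimes1+\sum_a\xi_a\otimes x_a,\qquad x_a\in\Mat_d(k).$$
Restriction along $\iota$ maps $R$ into the algebra $T=k[\Mat_d(k)^r]^{\GL_d}$. Let $T_0$ be the local ring of $T$ at the origin, and let $\mathfrak m$ be the preimage in $R$ of its maximal ideal.

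Near $f\otimes1$, all presentations are injective and have semi-stable cokernels. So they map to King's moduli space. Let $\cO$ be the local ring of that space at $X^d$. An element of $\cO$ pulls back to an invariant rational function that is regular at $f\otimes1$. In lowest terms, this function is a quotient of semi-invariants whose denominator is nonzero at $f\otimes1$. We obtain local homomorphisms
$$\cO\longrightarrow R_{\mathfrak m}\longrightarrow T_0.$$

The module variety is smooth at $X^d$, since $\Ext_A^2(X,X)=0$. The orbit of $X^d$ is closed in the semi-stable locus and has stabilizer $\GL_d$. The cokernels of $\iota(x)$ form an equivariant slice to this orbit. By Luna's slice theorem \cite{Lu}, the composite above becomes an isomorphism after completion.

Thus $\widehat T_0$ is an algebra retract of $\widehat R_{\mathfrak m}$. The Betti numbers of $k$ over $\widehat T_0$ are therefore bounded by those over $\widehat R_{\mathfrak m}$. A local ring is a complete intersection if and only if these numbers grow polynomially \cite{Gu}. So $T$ is a complete intersection. For $r\ge2$ and $d\ge4$, this contradicts \cite{LT}.
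\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
By Theorem \ref{main1}, condition (1) implies (2) and (3). Suppose that $A$ is wild. By \cite{BPS}, it has a convex hypercritical subcategory. So some $eAe$ is the endomorphism algebra of a preprojective tilting module $T$ over a connected wild hereditary algebra. It suffices to find an $eAe$-module $X$ as in Proposition \ref{prop:converse}.

Let $\alpha$ be a Schur root of the hereditary algebra with $\langle\alpha,\alpha\rangle<0$, and let $X'$ be a general module of dimension vector $\alpha$. Then $X'$ is regular and $\dim\Ext^1(X',X')\ge2$. By \cite[Theorem 6.1]{Sch2}, it is stable for the weight $\sigma=\langle\alpha,-\rangle-\langle-,\alpha\rangle$. By tilting theory \cite[Chapter VI]{ASS}, the module $X=\Hom(T,X')$ has projective dimension at most one and has the same self-extensions as $X'$.

We check that $X$ is stable for the weight corresponding to $\sigma$. A nonzero submodule of $X$ has the form $\Hom(T,V)$, where $V$ is generated by $T$. It comes from a nonzero map $V\to X'$ whose kernel $V_0$ satisfies $\Hom(T,V_0)=0$. So $V_0$ is preprojective, and
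$$\sigma(V_0)=-\dim\Ext^1(X',V_0)-\dim\Hom(V_0,X')\le0.$$
Hence $\sigma(V)\le0$. Equality forces $V\to X'$ to be surjective and split. In that case $V_0$ is generated by $T$, so $V_0=0$ and the submodule is $X$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}
We end with two examples that mark the limits of Theorem \ref{main1}. The first shows that even finite generation needs some hypothesis on $A$.

\begin{example}\label{ex:nagata}
Let $L\subset k^9$ be a subspace. Consider the algebra with indecomposable projective modules $Q_1,\dots,Q_9,Q',Q''$, each with endomorphism ring $k$, and with
$$\Hom(Q_i,Q')=kx_i,\qquad\Hom(Q_i,Q'')=ky_i,\qquad\Hom(Q',Q'')=L.$$
Composition is given by $u\circ x_i=u_iy_i$, and there are no other nonzero maps between distinct indecomposable projectives.

Take $P_1=\bigoplus Q_i$ and $P_0=Q'\oplus Q''$. The group $G$ is a semidirect product of a torus and $L$. So $\SI(P_1,P_0)$ is the algebra of invariants of Nagata's action of $L$ on $k^{18}$. For a suitable $L$ of dimension six, this algebra is not finitely generated \cite{St}.
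\end{example}

\begin{example}\label{ex:local}
Let $A$ be any local algebra. A general map between free $A$-modules is a split monomorphism or a split epimorphism. So every presentation space has a dense orbit, and every $\SI(P_1,P_0)$ is a polynomial algebra \cite{SK}. Most local algebras are wild.
\end{example}

Thus the complete intersection property does not characterize tameness among all algebras. Proposition \ref{prop:converse} gives a necessary condition for it, but we have not determined exactly which wild algebras have it. Our proof uses tameness in three places: to bound the parameters of the indecomposable summands along a divisor, to make the order $\Lambda$ nodal, and to exclude a third node. An answer for wild algebras would have to account for each of these.

\end{document}
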